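\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Harr}{\operatorname{Harr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title[The rank spectral sequence in characteristic zero]
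{Failure of the stable rank conjecture for every field of characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the stable rank conjecture of Rognes fails for every field of
characteristic zero. The rational rank spectral sequence of such a field
does not degenerate at any finite page: its differential $d^r$ is nonzero
for every odd $r$. For a number field $k$ we determine all pages and all
differentials, and we find that
\[
 d^r\ne0\quad\Longleftrightarrow\quad K_{2r-1}(k)\otimes\Q\ne0 .
\]
The automorphic input is the computation of $H^*(\SL_n(k);\R)$ by Borel and
Yang. Integration of invariant forms promotes it to an equivalence of
$E_\infty$-algebras. The rank spectral sequence becomes that of a filtered
Harrison complex, in which each page separates the generators of one
weight from those of larger weight. The same forms give a retraction for
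every finitely generated extension of $k$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

\subsection{Background}

Let $F$ be an infinite field. Rognes \cite{Rognes1992} filters the
algebraic $K$-theory spectrum $K(F)$ by subspectra $\Fil_nK(F)$ built from
vector spaces of dimension at most $n$. Rational spectrum homology gives the
\emph{rank spectral sequence}
\begin{equation}\label{eq:rank-ss}
 E^1_{n,d}(F)=H_d\bigl(\Fil_nK(F)/\Fil_{n-1}K(F);\Q\bigr)
 \ \Longrightarrow\ K_d(F)\otimes\Q,
 \qquad d^r:E^r_{n,d}\longrightarrow E^r_{n-r,d-1}.
\end{equation}
We call $n$ the rank and $d$ the degree. The column of rank $n$ is an
equivariant homology group of $\GL_n(F)$.

The \emph{stable rank conjecture} for $F$ asserts that \eqref{eq:rank-ss} is
isomorphic, from its second page on, to the rational motivic spectral
sequence. It is \cite[Conjecture~5.3.1]{Rognes2010}, and we follow the
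formulation in \cite[Section~1]{KupersSierra}. The conjecture would express
rational motivic cohomology in terms of the homology of general linear
groups. Since the motivic spectral sequence degenerates rationally, it
requires
\begin{equation}\label{eq:collapse}
 d^r=0\qquad(r\ge2).
\end{equation}
We ask for which fields \eqref{eq:collapse} holds, and whether it can be
repaired by passing to a later page.

\subsection{Main results and previous work}

\begin{theorem}\label{thm:main}
Let $F$ be a field of characteristic zero. In \eqref{eq:rank-ss}, the
differential $d^r$ is nonzero for every odd $r\ge1$. If $F$ contains a
number field which is not totally real, then $d^r$ is nonzero for every
$r\ge1$. In particular, the stable rank conjecture is false for $F$.
\end{theorem}

The second assertion applies, for example, to $\R$, $\C$, $\Q_p$ and all
complex function fields. The theorem is deduced from a complete calculation
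for number fields.

Let $k$ be a number field with $r_1$ real and $r_2$ complex places. For
$q\ge2$, let $\Sigma_q$ be the set of all archimedean places of $k$ if $q$
is odd, and the set of complex places if $q$ is even. Put
\begin{equation}\label{eq:W}
 W_1=k^\times\otimes\R,\qquad W_q=\R^{\Sigma_q}\quad(q\ge2),\qquad
 W=\bigoplus_{q\ge1}W_q,
\end{equation}
with $W_q$ in degree $2q-1$. By Borel \cite{Borel1974},
$W_q\cong K_{2q-1}(k)\otimes\R$. We use $W_{<r}$, $W_{\le r}$, $W_{\ge r}$
and $W_{>r}$ for the evident partial sums.

The \emph{level} $\rho(m)$ of an exterior monomial $m\in\Lambda^{>0}W$ is
the largest $q$ such that $m$ has a factor in $W_q$. Let $C(W)$ be the
Harrison complex of $\Lambda^{>0}W$. It is spanned by words in monomials,
modulo shuffles, and we give it the bigrading
\begin{equation}\label{eq:bidegree}
 [m_1|\cdots|m_j]\in C(W)_{n,d},\qquad
 n=\sum_i\rho(m_i),\quad d=\sum_i\deg m_i+j-1 .
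\end{equation}
Its differential multiplies adjacent letters. Let $b_r$ be the part which
multiplies $m_i$ and $m_{i+1}$ when $\min(\rho(m_i),\rho(m_{i+1}))=r$.
Subsection~\ref{subsec:harrison} gives the precise definitions.

\begin{theorem}\label{thm:number-field}
For every number field $k$ and every $r\ge1$,
\begin{equation}\label{eq:pages}
 E^r(k)\otimes\R\ \cong\ \R\sigma\ \oplus\ W_{<r}\ \oplus\ C(W_{\ge r}).
\end{equation}
Here $\sigma$ has bidegree $(1,0)$ and $W_q$ has bidegree $(q,2q-1)$. The
differential $d^r$ is zero on the first two summands and is $b_r$ on the
third. It is nonzero if and only if $K_{2r-1}(k)\otimes\Q\ne0$.
\end{theorem}

\begin{theorem}\label{thm:injective}
If a field $F$ contains the number field $k$, then $E^r(k)\to E^r(F)$ is
injective for every $r\ge1$.
\end{theorem}

The first counterexamples to the stable rank conjecture are due to Kupers
and Sierra \cite[Theorem~A]{KupersSierra}. For a number field with
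$r_2\ge2$, they show that $E^2$ is nonzero in degree $6$ and that
$d^2\ne0$. Their classes come from $\Lambda^2K_3(k)$, which is the summand
$\Lambda^2W_2$ of \eqref{eq:pages}. Their theorem does not cover $\Q$,
totally real fields or imaginary quadratic fields, and it leaves open
degeneration at the third page. Corollary~\ref{cor:first-degree} gives the
first degree in which $E^2\ne E^\infty$ for every number field. For $\Q$
this degree is $14$.

The line $d=2n-1$ of the first page is the Goncharov Lie coalgebra of
Kupers, Rudenko and Sierra \cite{KRS1}. They study it for number fields in
\cite{KRS2}, where the theorem of Borel and Yang is also used. The
invariant forms which we integrate are classical. Brown
\cite{Brown2021} exploited their additivity and their vanishing on small
matrices in the study of graph complexes. Brown, Chan, Galatius and Payne
\cite{BCGP} use their products, graded by the largest factor, to study
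Quillen's rank spectral sequence for $\Z$. The level $\rho$ is the same
grading.

\subsection{The homological and automorphic framework}

We use the description of \eqref{eq:rank-ss} by $E_\infty$-homology, which
comes from Galatius, Kupers and Randal-Williams \cite{GKRW}. Kupers and
Sierra compare it with the construction of Rognes. In this description the
spectral sequence depends only on the graded $E_\infty$-algebra
\[
 R(F)=\bigoplus_{n\ge0}C_*(B\GL_n(F);\R)
\]
and its augmentation to $\R[t]$.

For a number field, Borel and Yang \cite{BorelYang} show that all
cohomology classes of $\SL_n(k)$ come from invariant forms. Their proof
rests on the description of $S$-arithmetic cohomology by automorphic forms,
due to Franke \cite{Franke1998} and Blasius, Franke and Grunewald
\cite{BFG}. It follows that $R(k)$ has the homology of
\begin{equation}\label{eq:RW}
 R_W=\bigoplus_{n\ge0}\Lambda(W_{\le n})\,t^n\ \subset\ \Lambda(W)[t].
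\end{equation}
To determine the differentials we need this identification at the level of
$E_\infty$-algebras.

\subsection{The calculation of the differentials}

The argument has three parts.
\begin{enumerate}[label=(\arabic*),leftmargin=2.2em]
\item \emph{Integrate the invariant forms.}
A family of Hermitian metrics on an $n$-dimensional space has a closed form
of degree $2q-1$ for each $q\ge1$. These forms are additive under
orthogonal sum and vanish identically for $q>n$. Integrating the
exponential of their sum gives an equivalence $R(k)\to R_W$.

\item \emph{Extend the embeddings.}
The construction uses only complex embeddings and a homomorphism defined on
the multiplicative group. Both extend to a finitely generated field
$F\supset k$. Thus $R(k)$ is a retract of $R(F)$.

\item \emph{Separate one weight on each page.}
Multiplying letters of levels $a$ and $a'$ lowers the rank by
$a+a'-\max(a,a')=\min(a,a')$. On $C(W_{\ge r})$ the first possible
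differential is therefore $b_r$. It is the Harrison differential of the
tensor product of $\Lambda(W_r)$ with a square-zero algebra, and its
homology is $W_r\oplus C(W_{>r})$.
\end{enumerate}

\subsection{Organization of the paper}

Section~\ref{sec:setup} recalls the model for the spectral sequence and
computes $H_*(\GL_n(k);\R)$. Section~\ref{sec:comparison} constructs the
map to $R_W$. Section~\ref{sec:proofs} deduces the three theorems from an
algebraic statement, Theorem~\ref{thm:algebraic}, which is proved in
Section~\ref{sec:harrison}. Subsection~\ref{subsec:example} lists the
higher differentials for $\Q$ through degree $23$.

\subsection{Scope and integral questions}

All results are rational, and we obtain no information about torsion. The
hypothesis on the characteristic cannot be dropped: for a global function
field the spectral sequence degenerates at the second page
(Remark~\ref{rem:function-field}). We do not decide the conjecture for
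fields of positive characteristic and larger transcendence degree.

The extra classes which we find cancel one another. They do not contradict
the weaker expectation that the filtration induced on $K_*(F)\otimes\Q$ is
the one determined by the weights. For a number field, \eqref{eq:pages}
places $K_{2q-1}(k)\otimes\Q$ in rank exactly $q$, as that expectation
requires.

\section{Homological and automorphic setup}\label{sec:setup}

\subsection{The spectral sequence of a graded algebra}
\label{subsec:model}

We use real coefficients from now on. Extension of scalars from $\Q$ to $\R$
commutes with all the constructions below, and it does not affect whether a
map is zero or injective.

By a \emph{graded algebra} we mean a commutative differential graded
$\R$-algebra $A=\bigoplus_{n\ge0}A(n)$, concentrated in nonnegative
homological degrees and with $A(0)=\R$, together with a map
$\epsilon:A\to\R[t]$. The extra grading $n$ is the rank. It carries no
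signs, and $t$ has rank $1$ and degree $0$. In characteristic zero these
algebras, up to quasi-isomorphism, model the corresponding
$E_\infty$-algebras.

Choose a quasi-isomorphism $(\Sym V,d)\to A$, where $V$ lies in positive
ranks and nonnegative degrees. Let $\epsilon_1:\Sym V\to\R$ be the
augmentation obtained by setting $t=1$, and let $\mathfrak m$ be its
kernel. Put
\[
 L(A)=\mathfrak m/\mathfrak m^2 .
\]
The map $v\mapsto v-\epsilon_1(v)$ identifies $V$ with $L(A)$. The subspace
$\bigoplus_{m\le n}V(m)$ is a subcomplex, because the differential of a
generator of rank $m$ involves only generators of rank at most $m$. Denote
the spectral sequence of this filtration by $E^r_{n,d}(A)$.

The Rees module of $L(A)$ is the cotangent complex of $A$ pulled back along
$\epsilon$. Hence, for $r\ge1$, the page $E^r(A)$ is functorial, is
invariant under quasi-isomorphism, and commutes with filtered colimits.

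Direct sum makes $\coprod_nB\GL_n(F)$ an $E_\infty$-space. Its chains form
the algebra $R(F)$, with $\epsilon$ induced by the maps $B\GL_n(F)\to *$.

\begin{theorem}\label{thm:model}
For an infinite field $F$, the spectral sequence $E^r(R(F))$, $r\ge1$, is
isomorphic to \eqref{eq:rank-ss} tensored with $\R$.
\end{theorem}

\begin{proof}
This is the comparison in \cite[Section~2.2 and Appendix~A]{KupersSierra}.
To match the notation, identify filtered complexes with graded
$\R[\tau]$-modules. The functor $\iota_!$ used there is then
$A\mapsto A[\tau]$, and the group completion augmentation is $\epsilon$
followed by $t\mapsto\tau$. The derived indecomposables of
$A[\tau]\to\R[\tau]$ form the Rees module of $L(A)$.
\end{proof}

We use this model throughout, including for the functoriality in $F$.

\subsection{Invariant forms}

Let $h$ be a smooth family of positive definite Hermitian forms on an
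$n$-dimensional complex vector space. In a fixed basis, put
\begin{equation}\label{eq:omega}
 \theta=h^{-1}dh,\qquad
 \omega_q(h)=(\sqrt{-1})^{\,q-1}\tr(\theta^{2q-1})\qquad(q\ge1).
\end{equation}

\begin{lemma}\label{lem:forms}
The forms $\omega_q(h)$ have the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item They are real, closed and independent of the basis.
\item $\omega_q(h\oplus h')=\omega_q(h)+\omega_q(h')$.
\item $\omega_q(h)=0$ if $q>n$.
\item $\omega_q(fh)=\omega_q(h)$ if $q\ge2$ and $f$ is a positive function.
\end{enumerate}
\end{lemma}

\begin{proof}
A cyclic permutation of an even number of one-forms changes the sign, so
\begin{equation}\label{eq:even-trace}
 \tr(\theta^{2j})=0\qquad(j\ge1).
\end{equation}
From $d\theta=-\theta^2$ we get $d(\theta^{2q-1})=-\theta^{2q}$. Thus
$\omega_q(h)$ is closed. A change of basis conjugates $\theta$. Since $h$
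is Hermitian, $\bar\theta$ is the transpose of $dh\,h^{-1}$, which is
conjugate to $\theta$. Reversing the order of $2q-1$ one-forms gives
$\overline{\tr(\theta^{2q-1})}=(-1)^{q-1}\tr(\theta^{2q-1})$. This proves
(i). Assertion (ii) is immediate.

For (iii) we use Rosset's proof of the Amitsur--Levitzki identity
\cite{Rosset}. The entries of $\theta^2$ lie in the commutative
$\Q$-algebra of even forms, and all its positive powers have trace zero.
Newton's identities and the Cayley--Hamilton theorem give $\theta^{2n}=0$.
If $q>n$, then $2q-1>2n$.

Finally, replacing $h$ by $fh$ replaces $\theta$ by $\theta+\varphi I$,
where $\varphi=d\log f$. This has square $\theta^2$. The trace in
\eqref{eq:omega} therefore changes by $\varphi\wedge\tr(\theta^{2q-2})$,
which vanishes for $q\ge2$ by \eqref{eq:even-trace}.
\end{proof}

\subsection{The homology of $\GL_n$ over a number field}

Fix a number field $k$ and, for each archimedean place, an embedding
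$v:k\to\C$ which induces it. Through $v$, the group $\GL_n(k)$ acts on the
contractible cone of positive definite Hermitian matrices. The invariant
closed form $\omega_q$ on this cone defines a class
\[
 x_{q,v}\in H^{2q-1}(\GL_n(k);\R).
\]

\begin{theorem}[Borel--Yang]\label{thm:borel-yang}
For $n\ge2$, restriction of continuous cohomology is an isomorphism
\[
 H^*_{\rm ct}(\SL_n(k\otimes\R);\R)\xrightarrow{\ \sim\ }H^*(\SL_n(k);\R).
\]
\end{theorem}

\begin{proof}
This is the case $G=\SL_n$ of \cite[Theorem~2.1]{BorelYang}.
\end{proof}

The source is the algebra of invariant forms on the symmetric space, or
equivalently the cohomology of its compact dual; see \cite{Borel1974}. It
is a tensor product over the archimedean places. A complex place
contributes the exterior algebra on the $x_{q,v}$ with $2\le q\le n$. A
real place contributes the exterior algebra on the $x_{q,v}$ with $q$ odd
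and $3\le q\le n$, tensored with $\R\oplus\R e_v$ when $n$ is even. Here
$e_v$ is the Euler class. Conjugation by $g\in\GL_n(k)$ fixes each
$x_{q,v}$ and multiplies $e_v$ by the sign of $v(\det g)$.

Choose an ordered basis $(w_i)$ of $W_{\le n}$, consisting of a basis of
$W_1$ and the standard bases of the spaces $\R^{\Sigma_q}$. To the basis
vector of $W_q$ indexed by $v$, attach the class $x_i=x_{q,v}$. To a basis
vector $w_i$ of $W_1$, attach the class $x_i\in H^1(\GL_n(k);\R)$ given by
the $w_i$-coordinate of the determinant. For $z\in H_*(\GL_n(k);\R)$, set
\begin{equation}\label{eq:ev}
 \ev_n(z)=\sum_{j\ge0}\ \sum_{i_1<\cdots<i_j}
 \langle x_{i_1}\cdots x_{i_j},z\rangle\,w_{i_1}\cdots w_{i_j}.
\end{equation}
The sum is finite because $z$ comes from a finitely generated subgroup.

\begin{proposition}\label{prop:GL-homology}
For every $n\ge1$, the map
$\ev_n:H_*(\GL_n(k);\R)\to\Lambda(W_{\le n})$ is an isomorphism.
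\end{proposition}

\begin{proof}
For $n=1$ this is the usual description of the real homology of an abelian
group. Let $n\ge2$ and consider multiplication
\[
 \mu:\SL_n(k)\times k^\times\longrightarrow\GL_n(k).
\]
Its kernel is finite. Its image is normal, with quotient the torsion
abelian group $k^\times/k^{\times n}$. Taking coinvariants under such a
group is exact over $\R$, so $\mu$ induces an isomorphism
\begin{equation}\label{eq:GL-SL}
 H_*(\SL_n(k);\R)_{\GL_n(k)}\otimes H_*(k^\times;\R)
 \xrightarrow{\ \sim\ }H_*(\GL_n(k);\R).
\end{equation}

By weak approximation, $\det g$ takes all combinations of signs at the real
places. The invariants of $\GL_n(k)$ in $H^*(\SL_n(k);\R)$ therefore form
the exterior algebra on the $x_{q,v}$ with $2\le q\le n$ and
$v\in\Sigma_q$. Dually, evaluation on the monomials in these classes
identifies the first factor in \eqref{eq:GL-SL} with
$\Lambda(W_2\oplus\cdots\oplus W_n)$.

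For $q\ge2$, Lemma~\ref{lem:forms}(iv) shows that $x_{q,v}$ comes from
$\PGL_n(k)$. Thus $\mu^*x_{q,v}$ comes from the factor $\SL_n(k)$. The
classes of degree one pull back to $n$ times the coordinate classes of the
factor $k^\times$. By the K\"unneth formula, $\ev_n\circ\mu_*$ is the
tensor product of two isomorphisms, up to a nonzero scalar on each basis
monomial of the target.
\end{proof}

\section{Integration and the comparison map}\label{sec:comparison}

Let $F$ be a finitely generated field extension of $k$, possibly $k$
itself. Extend each chosen embedding of $k$ to an embedding $v:F\to\C$.
Since $W_1$ is divisible, the canonical map $k^\times\to W_1$ extends to a
homomorphism
\[
 \lambda:F^\times\longrightarrow W_1 .
\]
We use these choices to construct a map $R(F)\to R_W$. The algebra $R_W$ of
\eqref{eq:RW} has zero differential, and its augmentation to $\R[t]$ sends
$W$ to zero.

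\subsection{Metrized vector spaces}

\begin{definition}\label{def:metrized}
For $p\ge0$, let $\mathcal G_p(F)$ be the groupoid of triples
$(U,(h_v)_v,\xi)$ of the following kind.
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item $U$ is a finite-dimensional $F$-vector space.
\item For each chosen embedding $v$, $h_v$ is a smooth family of positive
definite Hermitian forms on $U\otimes_{F,v}\C$, parametrized by the simplex
$\Delta^p$.
\item $\xi:\det U\setminus\{0\}\to C^\infty(\Delta^p)\otimes W_1$ is a map
with $\xi(ae)=\xi(e)+\lambda(a)$ for $a\in F^\times$. If $U=0$, so that
$\det U=F$, we require $\xi(1)=0$.
\end{enumerate}
The morphisms are the linear isomorphisms which preserve these data.
\end{definition}

Orthogonal sum and the rule
$(\xi\oplus\xi')(e\wedge e')=\xi(e)+\xi'(e')$ make $\mathcal G_p(F)$ a
symmetric monoidal groupoid. The symmetry preserves $\xi\oplus\xi'$ because
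$\lambda(-1)=0$. Pullback along the affine maps of simplices makes
$\mathcal G_\bullet(F)$ a simplicial symmetric monoidal groupoid. The
realization $|\mathcal G_\bullet(F)|$ of its nerve is thus an
$E_\infty$-space, graded by $\dim U$.

\begin{lemma}\label{lem:forget}
Forgetting $(h_v)_v$ and $\xi$ gives an equivalence of graded
$E_\infty$-spaces
\[
 |\mathcal G_\bullet(F)|\xrightarrow{\ \sim\ }\coprod_{n\ge0}B\GL_n(F).
\]
\end{lemma}

\begin{proof}
The forgetful functor is symmetric monoidal. For $n\ge1$, the data (ii) and
(iii) on $F^n$ form a simplicial set $D_n$. It is the product of the smooth
singular complex of a convex cone with a filtered union of smooth singular
complexes of vector spaces. Hence $D_n$ is contractible. The rank $n$ part
of $|\mathcal G_\bullet(F)|$ is the homotopy orbit space of $\GL_n(F)$
acting on $D_n$, so it maps by an equivalence to $B\GL_n(F)$. In rank zero
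both sides are contractible.
\end{proof}

\subsection{A commutative monoid of closed forms}

Write $\mathcal A^*(\Delta^p)$ for the smooth real differential forms on
$\Delta^p$, and $\mathcal A^*_{\rm cl}(\Delta^p)$ for the closed forms.
Define simplicial vector spaces $Z_n$ by
\[
 (Z_n)_p=\bigoplus_{1\le q\le n}
 \mathcal A^{2q-1}_{\rm cl}(\Delta^p)\otimes W_q .
\]
Addition gives maps $Z_n\times Z_{n'}\to Z_{n+n'}$. They make
$Z=\coprod_{n\ge0}Z_n$ a strictly commutative simplicial monoid.

To an object of $\mathcal G_p(F)$ of dimension $n$, attach
$\Omega=\sum_q\Omega_q$, where
\begin{equation}\label{eq:Omega}
 \Omega_1=d\xi(e),\qquad
 \Omega_q=\bigl(\omega_q(h_v)\bigr)_{v\in\Sigma_q}\quad(q\ge2).
\end{equation}
The form $\Omega_1$ does not depend on $e$, and it is zero if $n=0$. By
Lemma~\ref{lem:forms}(i) and (iii), $\Omega$ lies in $(Z_n)_p$ and depends
only on the isomorphism class of the object. By Lemma~\ref{lem:forms}(ii),
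it is additive under direct sum. Thus \eqref{eq:Omega} is a symmetric
monoidal functor from $\mathcal G_p(F)$ to a discrete commutative monoid,
compatible with the simplicial operators. We obtain a map of graded
$E_\infty$-spaces
\begin{equation}\label{eq:to-Z}
 |\mathcal G_\bullet(F)|\longrightarrow Z .
\end{equation}

The normalized chains $N_*(Z)$, with the shuffle product, form a graded
algebra which represents the $E_\infty$-algebra of chains on $Z$. A simplex
$\Omega\in(Z_n)_p$ is an even nilpotent element of the graded-commutative
algebra $\mathcal A^*(\Delta^p)\otimes\Lambda(W_{\le n})$. Set
\begin{equation}\label{eq:integration}
 I(\Omega)=(-1)^{p(p-1)/2}
 \Bigl(\int_{\Delta^p}\exp\Omega\Bigr)\,t^n\ \in\ \Lambda(W_{\le n})\,t^n ,
\end{equation}
where the integral is applied to the first tensor factor.

\begin{lemma}\label{lem:integration}
Formula \eqref{eq:integration} defines a map of graded algebras
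$I:N_*(Z)\to R_W$.
\end{lemma}

\begin{proof}
In each term $\alpha\otimes m$ of $\exp\Omega$, the form $\alpha$ and the
monomial $m$ have the same degree. Thus $I(\Omega)$ has degree $p$. If the
simplex is degenerate, then $\exp\Omega$ is pulled back from
$\Delta^{p-1}$ and the integral vanishes. Since $\exp\Omega$ is closed,
Stokes' theorem shows that $I$ vanishes on boundaries. The vertex of $Z_n$
is sent to $t^n$, so $I$ preserves the unit and the augmentation.

Let $\Omega\in(Z_n)_p$ and $\Omega'\in(Z_{n'})_{p'}$. Their shuffle product
is the signed sum of the restrictions of
$\mathrm{pr}_1^*\Omega+\mathrm{pr}_2^*\Omega'$ to the simplices of the
standard triangulation of $\Delta^p\times\Delta^{p'}$. The signs are those
of the product orientation. Since even elements commute,
\[
 \exp(\mathrm{pr}_1^*\Omega+\mathrm{pr}_2^*\Omega')
 =\mathrm{pr}_1^*\exp\Omega\cdot\mathrm{pr}_2^*\exp\Omega' .
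\]
Only the terms of degrees $p$ and $p'$ contribute to the integral. For
these,
$(\alpha\otimes m)(\alpha'\otimes m')
=(-1)^{pp'}(\alpha\wedge\alpha')\otimes mm'$.
Fubini's theorem gives
\[
 \int_{\Delta^p\times\Delta^{p'}}
 \exp(\mathrm{pr}_1^*\Omega+\mathrm{pr}_2^*\Omega')
 =(-1)^{pp'}\Bigl(\int_{\Delta^p}\exp\Omega\Bigr)
 \Bigl(\int_{\Delta^{p'}}\exp\Omega'\Bigr).
\]
The identity $\binom{p+p'}2=\binom p2+\binom{p'}2+pp'$ now shows that $I$
is multiplicative.
\end{proof}

\subsection{The comparison theorem}

Lemma~\ref{lem:forget}, the map \eqref{eq:to-Z} and
Lemma~\ref{lem:integration} give a morphism
\[
 \Phi_F:R(F)\longrightarrow R_W
\]
in the homotopy category of graded algebras.

\begin{theorem}\label{thm:comparison}
The morphism $\Phi_k$ is an equivalence. For every finitely generated
extension $F$ of $k$, the composite
$R(k)\to R(F)\xrightarrow{\Phi_F}R_W$ is $\Phi_k$.
\end{theorem}

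\begin{proof}
Fix $n\ge1$ and write $\Omega=\sum_i\alpha_i\otimes w_i$ in the basis used
in \eqref{eq:ev}. Each $\alpha_i$ is a closed simplicial form on the
homotopy orbit space of $\GL_n(k)$ acting on $D_n$. If $w_i\in W_q$ with
$q\ge2$, then $\alpha_i$ is the pullback of the invariant form which
defines $x_i$, and so it represents $x_i$. For $q=1$, an element
$g\in\GL_n(k)$ is represented by a path from a value $\xi$ to its translate
$g\xi$. The integral of $\Omega_1$ along this path is
\[
 (g\xi)(e)-\xi(e)=-\lambda(\det g).
\]
Hence $\alpha_i$ represents $\pm x_i$ in this case also.

Integration of simplicial forms takes wedge products to cup products in
cohomology \cite{Dupont}. The coefficient of $w_{i_1}\cdots w_{i_j}$ in
$\exp\Omega$ is $\pm\alpha_{i_1}\wedge\cdots\wedge\alpha_{i_j}$. In rank
$n$, the map induced by $\Phi_k$ on homology is therefore $\ev_n$, up to a
sign on each basis monomial. It is an isomorphism by
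Proposition~\ref{prop:GL-homology}.

For the second assertion, lift extension of scalars to a functor
$\mathcal G_p(k)\to\mathcal G_p(F)$ as follows. The metrics are unchanged,
since $(U\otimes_kF)\otimes_{F,v}\C=U\otimes_{k,v}\C$. The map $\xi$ has a
unique extension satisfying Definition~\ref{def:metrized}(iii), since
$\lambda$ extends the canonical map on $k^\times$. This functor is
simplicial and symmetric monoidal, and it leaves the forms
\eqref{eq:Omega} unchanged.
\end{proof}

\section{The differentials and proof of the main theorems}
\label{sec:proofs}

We now combine Theorem~\ref{thm:comparison} with the calculation of
$E^r(R_W)$. That calculation is Theorem~\ref{thm:algebraic} below, and its
proof is independent of this section.

\begin{proof}[Proof of Theorem~\ref{thm:number-field}]
Theorems~\ref{thm:model} and \ref{thm:comparison} identify the real rank
spectral sequence of $k$ with that of $R_W$. Formula \eqref{eq:pages} and
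the description of $d^r$ are then Theorem~\ref{thm:algebraic}.

If $W_r=0$, no letter in $C(W_{\ge r})$ has level $r$, so $d^r=0$. Suppose
that $0\ne w\in W_r$. Choose an odd integer $s>r$ and a nonzero $w'\in W_s$,
which is possible since $\dim W_s=r_1+r_2>0$. Then
\begin{equation}\label{eq:basic-differential}
 d^r[w|w']=\pm[ww']\ne0,\qquad
 d^r:E^r_{r+s,\,2r+2s-1}\longrightarrow E^r_{s,\,2r+2s-2}.
\end{equation}
Thus $d^r\ne0$ exactly when $W_r\cong K_{2r-1}(k)\otimes\R$ is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:injective}]
If $F$ is finitely generated over $k$, Theorem~\ref{thm:comparison} shows
that the composite
\[
 E^r(R(k))\longrightarrow E^r(R(F))\longrightarrow E^r(R_W)
\]
is an isomorphism. The first map is therefore injective. In general, $R(F)$
is the filtered colimit of the algebras $R(F')$, where $F'$ runs over the
finitely generated extensions of $k$ in $F$. The page $E^r$ commutes with
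this colimit, and a filtered colimit of injective maps is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k\subset F$ be a number field with $W_r\ne0$. The map
$E^r(k)\to E^r(F)$ commutes with $d^r$ and is injective by
Theorem~\ref{thm:injective}. Hence the differential
\eqref{eq:basic-differential} remains nonzero over $F$. For $k=\Q$ we have
$W_r\ne0$ for every odd $r$. If $k$ has a complex place, then $W_r\ne0$ for
every $r$. In all cases $d^3\ne0$, which contradicts \eqref{eq:collapse}.
\end{proof}

\begin{corollary}\label{cor:first-degree}
For a number field $k$, the least degree $d$ such that
$E^2_{*,d}(k)\ne E^\infty_{*,d}(k)$ is
\[
 \begin{cases}
 6,&r_2\ge2,\\
 8,&r_2=1,\\
 10,&r_2=0,\ r_1\ge2,\\
 14,&k=\Q.
 \end{cases}
\]
\end{corollary}

\begin{proof}
By \eqref{eq:pages}, $E^\infty=\R\sigma\oplus W$. The remaining part of
$E^2$ is spanned by the words of $C(W_{\ge2})$ which contain at least two
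basis vectors of $W$, counted with multiplicity. A word $[w|\cdots|w]$ of
length at least two is a multiple of a shuffle product, since the
suspension of $w$ has even degree, and it is therefore zero. Every nonzero
remaining word thus contains two distinct basis vectors $w,w'$. Its degree
is at least $\deg w+\deg w'$, with equality for $[ww']$. In the four cases,
the least such sum is $3+3$, $3+5$, $5+5$ and $5+9$.
\end{proof}

\begin{corollary}\label{cor:growth}
Let $\ell_n$ be the dimension of the weight $n$ part of the free Lie
algebra with one generator in each of the weights $3,5,7,\ldots$. For every
field $F$ of characteristic zero and every $n\ge2$,
\[
 \dim_\Q E^2_{n,2n-1}(F)\ge\ell_n,
\]
with equality for $F=\Q$.
\end{corollary}

\begin{proof}
A monomial satisfies $\deg m\ge2\rho(m)-1$, with equality exactly when it
lies in $W$. By \eqref{eq:bidegree}, the line $d=2n-1$ of $C(W_{\ge2})$ is
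spanned by the words whose letters all lie in $W_{\ge2}$. Their suspensions
are even, so these words modulo shuffles are dual to an ordinary free Lie
algebra. Take $k=\Q$ and apply Theorem~\ref{thm:injective}.
\end{proof}

The numbers $\ell_n$ grow exponentially, whereas
$K_{2n-1}(\Q)\otimes\Q$ has dimension at most one for $n\ge2$.

\begin{remark}\label{rem:function-field}
Let $F$ be a global function field and let $n\ge2$. Harder \cite{Harder}
shows that the rational cohomology of $\SL_n(\mathcal O_S)$ vanishes
outside the degrees $0$ and $(n-1)|S|$. Taking the union over $S$ gives
$H_j(\SL_n(F);\R)=0$ for $j>0$. Put $W=W_1=F^\times\otimes\R$ and omit the
metrics in Definition~\ref{def:metrized}. The proofs of
Proposition~\ref{prop:GL-homology} and Theorem~\ref{thm:comparison} then
give $R(F)\simeq R_W$. By Theorem~\ref{thm:algebraic},
$E^2=\R\sigma\oplus W_1=E^\infty$.
\end{remark}

\section{The filtered Harrison complex}\label{sec:harrison}

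In this section $W=\bigoplus_{q\ge1}W_q$ is any real vector space with
$W_q$ in degree $2q-1$. No finiteness is assumed, and $R_W$ is defined by
\eqref{eq:RW}.

\begin{theorem}\label{thm:algebraic}
For every $r\ge1$ there is an isomorphism of bigraded vector spaces
\[
 E^r(R_W)\cong\R\sigma\oplus W_{<r}\oplus C(W_{\ge r})
\]
which carries $d^r$ to $0\oplus0\oplus b_r$.
\end{theorem}

We prove this at the end of Subsection~\ref{subsec:separation}.

\subsection{A resolution of $R_W$}\label{subsec:harrison}

Let $J$ be a graded-commutative algebra without unit. Its \emph{Harrison
complex} is
\[
 \Harr(J)=s^{-1}\Bigl(\bigoplus_{j\ge1}(sJ)^{\otimes j}
 \Big/\text{nontrivial shuffle products}\Bigr),
\]
where $s$ raises the degree by one. Its differential is induced by the bar
differential
\[
 b[m_1|\cdots|m_j]=\sum_{i=1}^{j-1}\pm[m_1|\cdots|m_im_{i+1}|\cdots|m_j],
\]
with the Koszul signs.

We recall two standard facts in characteristic zero; see
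\cite[Sections~11.3 and 13.1]{LodayVallette}.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item Give $\Sym(\Harr J)$ the differential which sends a word $x$ to the
sum of $bx$ and a quadratic term obtained by cutting $x$ in two. The map to
$\R\oplus J$ which sends $[m]$ to $m$ and longer words to zero is a
quasi-isomorphism.
\item The homology of $\Harr(J)$ is that of the derived indecomposables of
$\R\oplus J$. For a free graded-commutative algebra it is the space of
generators. For a tensor product of two augmented algebras, the two
projections identify it with the direct sum of the corresponding groups
for the factors.
\end{enumerate}
The last assertion follows by taking the tensor product of two free
resolutions. Statement (a) also holds over $\R[t]$ when $J$ is a free
$\R[t]$-module. Indeed, filtering by the total number of letters reduces it
to the exactness of the Koszul complexes of the commutative and Lie
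operads. These are complexes of rational representations of symmetric
groups, and are therefore split exact.

Now take $J=\Lambda^{>0}W$ and put $C(W)=\Harr(J)$. The part of $J$ of
level $q$ is
\[
 J^{(q)}=\Lambda(W_{<q})\otimes\Lambda^{>0}(W_q),
 \qquad\text{and}\qquad
 J^{(a)}J^{(a')}\subset J^{(\max(a,a'))}.
\]
The shuffle relations are homogeneous for the bigrading
\eqref{eq:bidegree}. The differential decomposes as
\begin{equation}\label{eq:b-decomposition}
 b=\sum_{r\ge1}b_r,\qquad b_r:C(W)_{n,d}\longrightarrow C(W)_{n-r,d-1},
\end{equation}
where $b_r$ consists of the terms with
$\min(\rho(m_i),\rho(m_{i+1}))=r$. We filter $C(W)$ by the subcomplexes
$\bigoplus_{m\le n}C(W)_{m,*}$.

\begin{lemma}\label{lem:cotangent}
The filtered complex $L(R_W)$ is represented by $\R\sigma\oplus C(W)$,
where $\sigma$ is a cycle of bidegree $(1,0)$.
\end{lemma}

\begin{proof}
The kernel of $R_W\to\R[t]$ is a free $\R[t]$-module with basis
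$\widetilde m=m\,t^{\rho(m)}$, where $m$ runs over a monomial basis of $J$.
Its multiplication is
\[
 \widetilde m\cdot\widetilde{m'}
 =t^{\min(\rho(m),\rho(m'))}\,\widetilde{mm'} .
\]
Apply (a) over $\R[t]$. This gives a resolution of $R_W$ whose underlying
$\R$-algebra is free on $\R t\oplus C(W)$, with the ranks
\eqref{eq:bidegree}. Its differential satisfies
\[
 dt=0,\qquad
 dx=\sum_{r\ge1}t^r\,b_rx+(\text{products of two elements of }C(W))
 \quad(x\in C(W)).
\]
The ideal $\mathfrak m$ of Subsection~\ref{subsec:model} is generated by
$t-1$ and $C(W)$. Modulo $\mathfrak m^2$, the quadratic terms vanish and
$t^rb_rx$ is congruent to $b_rx$. The induced differential on $C(W)$ is
thus $b$. Let $\sigma$ be the class of $t-1$.
\end{proof}

\subsection{Separation of the lowest weight}\label{subsec:separation}

Give $W$ the zero differential and place $W_q$ in rank $q$. Define
$\pi:C(W)\to W$ by sending $[m]$ to the linear part of $m$ and longer words
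to zero. This is a filtered chain map, since a product of two letters has
no linear part. The algebra map $\Lambda(W)\to\Lambda(W_{\ge r})$ which
kills $W_{<r}$ also induces a filtered chain map. Combining it with the
$W_{<r}$-component of $\pi$ gives
\[
 \psi_r:C(W)\longrightarrow W_{<r}\oplus C(W_{\ge r}).
\]

\begin{lemma}\label{lem:lowest-weight}
Suppose that $W_{<r}=0$. Then $E^r(C(W))=C(W)$ with $d^r=b_r$, and
\[
 \psi_{r+1}:C(W)\longrightarrow W_r\oplus C(W_{>r})
\]
induces an isomorphism on $E^{r+1}$.
\end{lemma}

\begin{proof}
Every letter has level at least $r$, so $b_1=\cdots=b_{r-1}=0$. The first
assertion follows from \eqref{eq:b-decomposition}. For the same reason, the
target of $\psi_{r+1}$ is equal to its own page $E^{r+1}$. It remains to
show that $\psi_{r+1}$ identifies the homology of $(C(W),b_r)$ with
$W_r\oplus C(W_{>r})$.

Let $N$ be the vector space $\Lambda^{>0}(W_{>r})$ with zero
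multiplication, and form the augmented algebra
\[
 A=\Lambda(W_r)\otimes(\R\oplus N).
\]
Its underlying vector space is $\Lambda(W)$. Two monomials of positive
degree have their usual product in $A$ if at least one has level $r$. Their
product is zero if both have level greater than $r$. Consequently
$(C(W),b_r)$ is the Harrison complex of the augmentation ideal of $A$.

By (b), the projections of $A$ to its two factors identify the homology of
this complex with
\[
 H_*\bigl(\Harr(\Lambda^{>0}W_r)\bigr)\oplus H_*\bigl(\Harr(N)\bigr).
\]
The algebra $\Lambda(W_r)$ is free, since $W_r$ has odd degree, so $\pi$
identifies the first summand with $W_r$. The complex $\Harr(N)$ has zero
differential and underlying space $C(W_{>r})$. The resulting isomorphism is
the map induced by $\psi_{r+1}$.
\end{proof}

\begin{proposition}\label{prop:psi}
For every $W$ and every $r\ge1$, the map $\psi_r$ induces an isomorphism on
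$E^r$.
\end{proposition}

\begin{proof}
The map $\psi_1$ is the identity. Assume the assertion for $r$. Then
$\psi_r$ also induces an isomorphism on $E^{r+1}$. The map $\psi_{r+1}$ is
the composite
\[
 C(W)\xrightarrow{\ \psi_r\ }W_{<r}\oplus C(W_{\ge r})
 \longrightarrow W_{<r}\oplus W_r\oplus C(W_{>r}).
\]
The second arrow is the identity on $W_{<r}$ and is the map of
Lemma~\ref{lem:lowest-weight} on $C(W_{\ge r})$. It too induces an
isomorphism on $E^{r+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebraic}]
Lemma~\ref{lem:cotangent} gives $E^r(R_W)=\R\sigma\oplus E^r(C(W))$. By
Proposition~\ref{prop:psi}, the second summand, with its differential, is
$W_{<r}\oplus E^r(C(W_{\ge r}))$. The first assertion of
Lemma~\ref{lem:lowest-weight} identifies the last term with
$(C(W_{\ge r}),b_r)$.
\end{proof}

\subsection{An example: the rational numbers}\label{subsec:example}

For $k=\Q$ we have $W_q=0$ for even $q$, and $W_q=\R w_q$ for odd $q\ge3$.
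Thus $E^2=E^3$. The generators $w_3,w_5,w_7,w_9$ have degrees $5,9,13,17$.
Apart from $\sigma$, $W_1$ and the $w_q$, a basis of $E^2$ through degree
$23$ consists of the ten words in the following table.
\[
\begin{array}{cc|c|cc}
 \text{source}&(n,d)&\text{differential}&\text{target}&(n,d)\\ \hline
 {[w_3|w_5]}&(8,15)&d^3&[w_3w_5]&(5,14)\\
 {[w_3|w_7]}&(10,19)&d^3&[w_3w_7]&(7,18)\\
 {[w_3|w_3|w_5]}&(11,21)&d^3&[w_3|w_3w_5]&(8,20)\\
 {[w_3|w_9]}&(12,23)&d^3&[w_3w_9]&(9,22)\\
 {[w_5|w_7]}&(12,23)&d^5&[w_5w_7]&(7,22)
\end{array}
\]
In each row the differential sends the source to the target, up to sign.

The first row can be read directly from $R_W$. The product of the Borel
classes of degrees $5$ and $9$ is already nonzero on $\GL_5(\Q)$. The dual
homology class is $w_3w_5t^5$. It becomes the block sum of classes of
degrees $5$ and $9$ only in rank $8$, after three stabilizations:
\[
 t^3\cdot(w_3w_5t^5)=(w_3t^3)(w_5t^5).
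\]
This relation is the differential $d^3:E^3_{8,15}\to E^3_{5,14}$. By
Theorem~\ref{thm:injective}, it is nonzero for every field of
characteristic zero.

\end{document}
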